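\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\fX}{\mathfrak X}
\newcommand{\sM}{\overline{\mathfrak M}}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\bos}{\mathrm{bos}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}

\title[Projectedness of compactified supermoduli]{A Short Solution of the
Projectedness Problem for Compactified Supermoduli Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Corr\^ea and Noja that, among the
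parity components of compactified supermoduli space in genus $g\geq2$, the
odd genus-two component is split and all the others have non-zero primary
obstruction. The even genus-two case, previously obtained from the boundary
behaviour of superperiods, is reduced to a calculation with the cross-ratio
of four points.
\end{abstract}

\maketitle

\section{Introduction}

Super Riemann surfaces are the supersymmetric counterparts of Riemann
surfaces. A single one amounts to a curve with a theta characteristic, but
families can depend on odd parameters, so their moduli stack is a nilpotent
thickening of the stack of spin curves. Superstring amplitudes are integrals
over this thickening. A projection onto spin moduli would allow one to
integrate out the odd parameters first, and Donagi--Witten \cite{DW} proved
that there is none for $g\geq5$.

This paper concerns the same question for the compactification
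$\sM_g=\sM_g^+\sqcup\sM_g^-$ by stable supercurves \cite{FKP}. Our purpose
is to give a short proof of the answer found by Corr\^ea--Noja \cite{CN}.
We write $\omega_2$ for Green's primary obstruction.

\begin{theorem}[Main theorem]\label{thm:main}
The parity components of the stack of unpunctured stable supercurves have
the following properties.
\begin{enumerate}
\item $\sM_2^-$ is split.
\item $\omega_2(\sM_2^+)\neq0$, so $\sM_2^+$ is not projected.
\item If $g\geq3$, then $\omega_2(\sM_g^\pm)\neq0$, so neither $\sM_g^+$
nor $\sM_g^-$ is projected.
\end{enumerate}
\end{theorem}

Item (2) is originally due to Felder--Kazhdan--Polishchuk
\cite{FKP-boundary}. Both their proof and the one in \cite{CN} use the
projection defined by superperiods: its regularity away from one boundary
divisor, its pole along that divisor, and a uniqueness statement from
invariant theory. Item (3) has since been strengthened by
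Corr\^ea--Donagi--Noja \cite{CDN}, who deform a boundary test family into
the interior and show that the obstruction survives on the smooth locus;
see also \cite{DN}. We use none of these results. From the theory of
supercurves we need only the foundational facts listed in
Section~\ref{sec:facts}.

The three items are proved separately. For (1), the hyperelliptic involution
acts by $-1$ on the fibres of the obstruction bundle over smooth curves.
This calculation comes from \cite{CN}. We then push forward to the coarse
space, as is done for the open genus-two stacks in \cite{CDN}. The direct
image is zero, so the involution never has to be lifted over the boundary.

For (2) and (3), we regard a projection as a rule that turns families of
supercurves into families of ordinary curves, and we follow what it does to
a node. For (2), the rule is applied to cyclic triple covers of a sphere
with four punctures. It changes the cross-ratio of the branch points by a
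nilpotent term, whose coefficient turns out to be a regular function $h$ on
$\PP^1$ with $h(0)=0$ and $h(1)=1$. Branched covers of odd local degree were
used for smooth supercurves in \cite{DW}, and super cross-ratios are
discussed in \cite[Section~5.1.3]{Witten}. For (3), we follow \cite{CN} in
attaching a fixed tail to the Donagi--Witten family. The rule cannot smooth
the resulting node, because the ordinary smoothing parameter is the square
of an element of square zero. This observation replaces the normal bundle
computation, the comparison of obstruction classes and the dimension count
of \cite{CN}.

Section~\ref{sec:primary} sets up the rule just described.
Sections~\ref{sec:odd} and~\ref{sec:even} treat the two components in genus
two, Section~\ref{sec:higher} treats higher genus, and
Section~\ref{sec:proof} collects the results. We work algebraically over
$\C$, and ``locally'' refers to the \'etale topology. The stacks are proper,
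so by GAGA the holomorphic statements are equivalent to the algebraic ones.

\section{The primary obstruction and Neveu--Schwarz nodes}\label{sec:primary}

\subsection{Retractions and the primary class}

Let $\fX$ be a smooth Deligne--Mumford superstack, $J$ the ideal generated
by odd functions, and $X=\fX_\bos$. Put $\cF=J/J^2$, and let
$\fX^{(2)}\subset\fX$ be defined by $J^3$. The even part $\cA$ of
$\cO_\fX/J^3$ is a square-zero extension
\begin{equation}\label{eq:extension}
 0\longrightarrow\textstyle\bigwedge^2\cF\longrightarrow\cA
 \longrightarrow\cO_X\longrightarrow0
\end{equation}
of sheaves of algebras on the \'etale site of $X$. We write $\bar a$ for the
image of $a$ in $\cO_X$. The local algebra sections of \eqref{eq:extension}
form a torsor under the sheaf of derivations
$\cV=T_X\otimes\bigwedge^2\cF$. The class of this torsor is the primary
obstruction $\omega_2(\fX)\in H^1(X,\cV)$ of \cite{Green}; see also
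\cite[Section~2]{DW}.

By a \emph{retraction} we mean a left inverse $\rho:\fX^{(2)}\to X$ of the
inclusion. A projection $\fX\to X$ restricts to a retraction.

\begin{lemma}\label{lem:retraction}
A retraction exists if and only if $\omega_2(\fX)=0$. If this holds and
$\cF$ has rank two, then $\fX$ is split.
\end{lemma}

\begin{proof}
A global section of \eqref{eq:extension} is a compatible system of
retractions $U^{(2)}\to U_\bos$ of the \'etale charts $U$. Applied to an
atlas $U$ and to $U\times_\fX U$, such a system gives a morphism of
groupoids, hence a retraction $\rho$. Conversely, given $\rho$, the map
$U^{(2)}\to X$ lifts uniquely through the \'etale map $U_\bos\to X$ to a
retraction of $U^{(2)}$. Uniqueness makes these lifts compatible.

In rank two we have $J^3=0$ and $\cO_\fX=\cA\oplus\cF$. A section of
\eqref{eq:extension} identifies this algebra with
$\cO_X\oplus\cF\oplus\bigwedge^2\cF$.
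\end{proof}

\subsection{Stable supercurves}\label{sec:facts}

All our punctures are of Neveu--Schwarz (NS) type, that is, they are
sections. In superconformal coordinates $(z\,|\,\theta)$ the odd
distribution is generated by $D=\partial_\theta+\theta\partial_z$, and a
coordinate change is superconformal when $Dz'=\theta'D\theta'$. We use the
following standard facts; see \cite[Theorem~A and Sections~2, 3, 7]{FKP},
together with \cite{Cornalba} for the parity.

\begin{enumerate}
\item[(S1)] Stable supercurves of genus $g$ with $n$ punctures form a smooth
proper Deligne--Mumford superstack $\sM_{g,n}$ of dimension
$(3g-3+n\,|\,2g-2+n)$. Its points are stable pointed spin curves $(C,L)$.
The smooth ones are dense, and the parity of $h^0(C,L)$ is locally constant.
At a smooth unpunctured $(C,L)$, the even and odd cotangent spaces are
$H^0(K_C^2)$ and $H^0(K_C\otimes L)$.

\item[(S2)] Near an NS node, a family has Deligne's normal form
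\begin{equation}\label{eq:node}
 z_1z_2=-t^2,\qquad z_1\theta_2=t\theta_1,\qquad
 z_2\theta_1=-t\theta_2,\qquad\theta_1\theta_2=0,
\end{equation}
where $(z_i\,|\,\theta_i)$ are superconformal coordinates on $z_i\neq0$ and
$t$ is an even function on the base. We call $t$ a \emph{parameter} of the
node. The ideal $(t)$ is independent of choices: it is the pullback of the
ideal of the corresponding branch of the boundary divisor. On an \'etale
chart of $\sM_{g,n}$, the function $t$ is part of a coordinate system.

\item[(S3)] Two punctures can be glued to an NS node with parameter $0$. The
spin sheaf of the glued curve is the direct image of the original one. The
resulting morphisms of moduli stacks are injective on tangent spaces.
\end{enumerate}

Similarly, a family of ordinary curves has the form $\xi_1\xi_2=q$ near a
node. We call $(q)$ the \emph{smoothing ideal}; it too is independent of
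choices.

\subsection{The effect of a retraction on a node}

Suppose that $\fX=\sM_g^\pm$ has a retraction $\rho$. Let $Y$ be a smooth
superscheme of odd dimension two, and let $Y^\ev$ be the ordinary
non-reduced scheme whose structure sheaf is the even part of $\cO_Y$. A
family of supercurves $f:Y\to\fX$ factors through $\fX^{(2)}$. Composing
with $\rho$ and forgetting the spin structure, we obtain a morphism
$Y\to\bM_g$, that is, a family of ordinary stable curves
\[
 C_f\longrightarrow Y^\ev .
\]
Its restriction to $Y_\bos$ is the family of curves underlying $f$. The
construction commutes with base change and with isomorphisms of families. In
particular, a group acting on the family $f$ over $Y$ acts on $C_f$ over
$Y^\ev$.

For an even function $a$ on a chart of $\fX$, put
$\delta a=\rho^*\bar a-a\in\bigwedge^2\cF$. Since $\bigwedge^2\cF$ has
square zero in $\cA$,
\begin{equation}\label{eq:leibniz}
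 \delta(ab)=\bar a\,\delta b+\bar b\,\delta a .
\end{equation}

\begin{lemma}\label{lem:node}
Let $t$ be a parameter of an NS node on a chart of $\fX$. The smoothing
ideal of the corresponding node of $C_f$ is generated by
\[
 (f^*t+f^*\delta t)^2,\qquad\text{where}\quad(f^*\delta t)^2=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:node}, the ordinary curve over $X$ has the local equation
$z_1z_2=-\bar t^{\,2}$. Pull it back along $\rho\circ f$ and use
$\rho^*\bar t=t+\delta t$.
\end{proof}

\section{The odd component in genus two}\label{sec:odd}

\begin{theorem}\label{thm:odd}
The superstack $\fX=\sM_2^-$ is split.
\end{theorem}

\begin{proof}
Let $(C,L)$ be a smooth odd spin curve of genus two, so that $L=\cO_C(p)$
for a Weierstrass point $p$. The hyperelliptic involution fixes $p$ and
hence lifts to $L$. After rescaling, the lift respects $L^2\simeq K_C$ and
is an automorphism of the spin curve. It acts by $-1$ on $H^0(K_C)$. It
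multiplies a generator $s$ of $H^0(L)$ by a scalar $\lambda$, and
$\lambda^2=-1$ because $s^2\in H^0(K_C)$. In genus two,
\[
 H^0(K_C^2)=\operatorname{Sym}^2H^0(K_C),\qquad
 H^0(K_C\otimes L)=s\cdot H^0(K_C).
\]
The action is trivial on the first space and has determinant
$(-\lambda)^2=-1$ on the second. It is therefore $-1$ on the fibre of
$\cV=T_X\otimes\det\cF$ at $(C,L)$.

The values of a section of $\cV$ over an open substack are invariant under
automorphisms. Such a section thus vanishes at all smooth curves, and by
density it is zero. In other words $c_*\cV=0$, where $c$ is the map from $X$
to its coarse space. In characteristic zero, $c$ has no higher direct images
on coherent sheaves, since locally it is given by taking invariants under a
finite group \cite{AV}. Hence $H^1(X,\cV)=0$, and
Lemma~\ref{lem:retraction} applies.
\end{proof}

\section{The even component in genus two}\label{sec:even}

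In this section $\fX=\sM_2^+$. We build two families in $\fX$ from the
four-punctured sphere, one by gluing and one by taking triple covers. Both
contain the spin curve $\Theta$ formed by two copies of $\PP^1$ meeting in
three NS nodes. Its spin sheaf is the direct image of $\cO(-1)$ from the two
components. Thus $\Theta$ is even and unique up to isomorphism, and its
automorphisms permute the nodes transitively.

\subsection{The four-punctured sphere}

On $\PP^{1|1}$, let $\infty$ denote the origin of the superconformal chart
$(-1/z\,|\,\theta/z)$. Four disjoint punctures can locally be moved to
\[
 P_1=(0\,|\,0),\qquad P_2=\infty,\qquad
 P_3=(1\,|\,\alpha),\qquad P_4=(x\,|\,\beta),
\]
uniquely up to $\theta\mapsto-\theta$ \cite[Section~5.1]{Witten}. Let $Y$
be the superscheme with coordinates $(x\,|\,\alpha,\beta)$, $x\neq0,1$.

As $x$ tends to $0$, $\infty$ or $1$, the puncture $P_4$ approaches $P_1$,
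$P_2$ or $P_3$. In each case we take superconformal coordinates
$(z_1\,|\,\theta_1)$ centred at the puncture being approached, and write
$P_4=(\eps^2\,|\,\eps\gamma)$ in these coordinates. This gives the following
substitutions.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 \text{limit}&(z_1\,|\,\theta_1)&x&\beta&\alpha\beta\\ \hline
 0&(z\,|\,\theta)&\eps^2&\eps\gamma&\eps\,\alpha\gamma\\
 \infty&(-1/z\,|\,\theta/z)&-\eps^{-2}&-\eps^{-1}\gamma
   &-\eps^{-1}\alpha\gamma\\
 1&(z-1-\theta\alpha\,|\,\theta-\alpha)&1+\eps^2-\eps\,\alpha\gamma
   &\alpha+\eps\gamma&\eps\,\alpha\gamma
\end{array}
\end{equation}
The nilpotent term in the last expression for $x$ will be the source of the
obstruction.

Put $(z_2\,|\,\theta_2)=(-\eps^2/z_1\,|\,\eps\theta_1/z_1)$. Then
\eqref{eq:node} holds with $t=\eps$, and in the coordinates
$(z_2\,|\,\theta_2)$ the colliding punctures are $\infty$ and
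$(-1\,|\,\gamma)$. The family therefore extends across $\eps=0$, acquiring
an NS node with parameter $\eps$. At $\eps=0$ it consists of two
three-punctured spheres with odd moduli $\alpha$ and $\gamma$. Hence
$(\eps\,|\,\alpha,\gamma)$ are coordinates on \'etale charts
$Y_0,Y_\infty,Y_1$ at the three boundary points of $\sM_{0,4}$.

\subsection{The gluing family}

\begin{lemma}\label{lem:theta}
Suppose that $\fX$ has a retraction, and let $t$ be a parameter of any node
of $\Theta$ on a chart of $\fX$. Then the section $\delta t$ of $\det\cF$
vanishes at $\Theta$.
\end{lemma}

\begin{proof}
The stack $B=(\sM_{0,4})_\bos$ is a smooth proper connected curve whose
coarse space is the $x$-line $\bM_{0,4}=\PP^1$. Every line bundle on $B$ has
a power that descends to $\PP^1$, and so has a rational degree. A
homomorphism to a line bundle of smaller degree is zero.

Gluing $P_1$ to $P_2$ and $P_3$ to $P_4$ defines a morphism
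$\sM_{0,4}\to\fX$, which sends $x=0$ to $\Theta$. Both stacks have odd
dimension two, so by (S3) the pullback $\cF|_B$ is the odd cotangent bundle
of $\sM_{0,4}$. The rational section $\alpha\beta$ generates its determinant
for $x\neq0,\infty,1$. By \eqref{eq:table}, its orders at these three
points, measured on $\PP^1$, are $\frac12,-\frac12,\frac12$. Thus
\[
 \deg\det\cF|_B=\tfrac12 .
\]

Now let $t$ be a local parameter on $\fX$ of the node $P_1=P_2$, and let $N$
be the line bundle on $B$ obtained by pulling back the invertible sheaves
$(\bar t)$. Since $\bar t^{\,2}$ generates the ordinary smoothing ideal,
$N^{2}$ is the pullback of the conormal bundle of the corresponding boundary
branch of $\bM_2$. This is the product of the cotangent lines at the first
two marked points \cite[Chapter~XIII, \S3]{ACG}, each of which has degree
one on $\bM_{0,4}$. Thus
\[
 \deg N=1 .
\]

The function $\bar t$ vanishes on $B$, so \eqref{eq:leibniz} gives
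$\delta(ut)=\bar u\,\delta t$ on $B$ for every unit $u$. Consequently
$\bar t\mapsto\delta t$ defines a global homomorphism $N\to\det\cF|_B$,
which is zero by degree. This proves the claim for one node of $\Theta$, and
the other two follow by symmetry.
\end{proof}

\subsection{The family of triple covers}

Consider the $\mu_3$-cover of $\PP^1$ given by
\begin{equation}\label{eq:cover}
 y^3=(z-1)(z-x)/z .
\end{equation}
It is totally ramified over $0,\infty,1,x$, so it has genus two. Let $Y_1'$
be the cover of $Y_1$ with coordinates $(\tau\,|\,\alpha,\gamma)$, where
$\eps=-\tau^3$.

\begin{lemma}\label{lem:cover}
The curves \eqref{eq:cover} underlie a family $f:Y\to\fX$ with an action of
$\mu_3$. Near the origins of $Y_0$, $Y_\infty$ and $Y_1'$ there are families
in $\fX$ with $\mu_3$-action which, on $\eps\neq0$, are locally
equivariantly isomorphic to $f$. The quotients of their underlying curves
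are the given four-pointed curves of genus zero. Moreover:
\begin{enumerate}
\item over $Y_0$ and $Y_\infty$ the central fibre is $\Theta$, the group
permutes the three nodes freely, and each node has parameter $\eps$;
\item over $Y_1'$ there is a single node, of NS type and with parameter
$\tau$, and the group acts on its branches by mutually inverse non-trivial
characters.
\end{enumerate}
\end{lemma}

\begin{proof}
We first extend the ordinary cover, as an admissible cover \cite[\S4]{HM}.
Near the node, the right side of \eqref{eq:cover} equals
\[
 (z_1-1)(1+z_2),\qquad \eps^{-2}(1+z_1)(1+z_2),\qquad
 z_1^2\,\frac{1+z_2}{1+z_1}
\]
in the limits $0,\infty,1$ respectively. We discard the factor $\eps^{-2}$,
which is locally a cube on $\eps\neq0$. In the first two cases the cover is
then \'etale over the node. Over each component of the central fibre it has
two branch points, so we obtain two rational curves meeting three times. In
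the third case the cover extends over the node as $w_1w_2=-\tau^2$, with
$z_i=w_i^3$. Over each component it has three branch points, so we obtain
two elliptic curves meeting once. All these curves are stable.

Next we supply the superstructure. Where the ordinary cover is \'etale, it
lifts uniquely to an \'etale cover of the genus-zero supercurve, and we pull
back the superconformal structure. At a puncture, we choose superconformal
coordinates $(z\,|\,\theta)$ centred there and use, as in \cite{DW}, the
model
\begin{equation}\label{eq:model}
 z=w^3,\qquad\theta=\sqrt3\,w\psi .
\end{equation}
It is \'etale and superconformal for $w\neq0$, with deck transformations
$(w\,|\,\psi)\mapsto(\zeta w\,|\,\zeta^{-1}\psi)$, $\zeta\in\mu_3$. It does
not depend on the coordinates. Indeed, for another choice
$Dz'=\theta'D\theta'$ vanishes at the puncture, so that $z'=uz$ with $u$ a
unit, while $\theta'=a\theta+\nu z$. Then
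\[
 w'=u^{1/3}w,\qquad\psi'=u^{-1/3}\bigl(a\psi+\nu w^2/\sqrt3\bigr)
\]
are regular at $w=0$, and by symmetry so is the inverse change.

At the node over $Y_1'$, take the normal form \eqref{eq:node} in variables
$(w_i\,|\,\psi_i)$ with parameter $\tau$, and apply \eqref{eq:model} for
$i=1,2$. Substitution gives
\[
 z_1z_2=-\tau^6,\qquad z_1\theta_2=-\tau^3\theta_1,\qquad
 z_2\theta_1=\tau^3\theta_2,\qquad\theta_1\theta_2=0,
\]
which is the given node with parameter $\eps=-\tau^3$. The deck
transformation $\zeta$ on the first branch and $\zeta^{-1}$ on the second
preserves the relations upstairs.

These models are equivariant and agree with the \'etale cover away from the
ramification points. They therefore glue to families of stable supercurves
satisfying (1) and (2). On smooth fibres the construction depends only on
the punctured sphere and the ordinary cover, which gives the local
isomorphisms. Finally, all fibres are even, because $Y$ is connected and
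$\Theta$ is even.
\end{proof}

\subsection{The cross-ratio}

\begin{theorem}\label{thm:even}
We have $\omega_2(\sM_2^+)\neq0$.
\end{theorem}

\begin{proof}
Otherwise there is a retraction. For each family $f$ of
Lemma~\ref{lem:cover}, it gives an ordinary family $C_f$ with an action of
$\mu_3$. Taking invariants preserves flatness and commutes with base change,
so $C_f/\mu_3$ is a family of nodal curves of genus zero. The fixed locus in
the smooth part of $C_f$ is \'etale over the base. It provides four
sections, labelled as they are over the reduced base. Let $\Lambda$ be their
cross-ratio, that is, the classifying map to $\bM_{0,4}=\PP^1$. Over $Y$ it
has the form
\[
 \Lambda=x+h(x)\,\alpha\beta,
\]
where $h$ is regular on $\PP^1\setminus\{0,1,\infty\}$. Locally isomorphic
families have the same cross-ratio, so \eqref{eq:table} gives
\begin{equation}\label{eq:Lambda}
\begin{aligned}
 \Lambda&=\eps^2+h\,\eps\,\alpha\gamma&&\text{over }Y_0,\\
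 -1/\Lambda&=\eps^2-h\,\eps^3\alpha\gamma&&\text{over }Y_\infty,\\
 \Lambda-1&=\tau^6-(h-1)\,\tau^3\alpha\gamma&&\text{over }Y_1'.
\end{aligned}
\end{equation}
In each line, the left side generates the smoothing ideal of the node of
$C_f/\mu_3$.

Over $Y_0$ and $Y_\infty$ the quotient map is \'etale at the nodes, so this
is also the smoothing ideal of a node of $C_f$. Here $f^*t$ is divisible by
$\eps$ by Lemma~\ref{lem:cover}(1), and $f^*\delta t$ is divisible by $\eps$
by Lemma~\ref{lem:theta}. By Lemma~\ref{lem:node}, the first two lines of
\eqref{eq:Lambda} are divisible by $\eps^2$. The first line shows that $h$
is regular at $0$, with
\[
 h(0)=0 .
\]
The second shows that $\eps h$ is regular at $\infty$. As $h$ is a function
of $x=-\eps^{-2}$, its order in $\eps$ is even, so $h$ itself is regular at
$\infty$.

Over $Y_1'$, write the node of $C_f$ as $\xi_1\xi_2=q$, with $\xi_1,\xi_2$
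eigenvectors for $\mu_3$. By Lemma~\ref{lem:cover}(2), the quotient has
coordinates $\xi_1^3,\xi_2^3$ and smoothing ideal $(q^3)$. By
Lemma~\ref{lem:node}, this ideal is generated by
\[
 (f^*t+f^*\delta t)^6=(f^*t)^6+6(f^*t)^5f^*\delta t ,
\]
which is divisible by $\tau^5$. The third line of \eqref{eq:Lambda} now
shows that $h-1$ is divisible by $\tau^2$. So $h$ is regular at $1$, with
\[
 h(1)=1 .
\]
Thus $h$ is a non-constant regular function on $\PP^1$, a contradiction.
\end{proof}

Although we do not need it, this calculation agrees with the double pole
found in \cite{FKP-boundary}. The conditions at $0$ and $\infty$ are met by
$h=0$, and for this choice
$\Lambda-1=(\tau+\frac16\tau^{-2}\alpha\gamma)^6$.

\section{The Donagi--Witten family with a fixed tail}\label{sec:higher}

Fix a smooth even spin curve $(C,L)$ of genus two. Since $\deg L=1$, we have
$h^0(L)\leq1$, and hence $H^0(C,L)=0$. By Riemann--Roch, $h^1(L^{-1})=2$.

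The odd superconformal vector fields on the supercurve $(C,\cO_C\oplus L)$
are locally $v=a(z)(\partial_\theta-\theta\partial_z)$. Restricting $v$ to
$\cO_C$ gives the derivation $-a\theta\partial_z:\cO_C\to L$, and this
identifies the sheaf of such fields with $T_C\otimes L=L^{-1}$. Choose a
\v Cech cocycle $(v_{ij})$ with non-zero class in $H^1(C,T_C\otimes L)$. Let
$\eta$ be the coordinate of $\mathbf A^{0|1}$, and reglue the constant
family over $\mathbf A^{0|1}$ by the automorphisms $1+\eta v_{ij}$. The
result is a family of smooth supercurves $W\to\mathbf A^{0|1}$, whose total
space has dimension $1|2$. The construction and the first assertion below
are due to Donagi--Witten \cite[Section~3]{DW}.

\begin{lemma}\label{lem:DW}
The inclusion $C\hookrightarrow W^\ev$ has no left inverse, and every global
function on $W^\ev$ is constant.
\end{lemma}

\begin{proof}
The ideal of $C$ in $W^\ev$ is $\eta L\simeq L$. It has no global sections,
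which gives the second assertion. The product structures on the charts give
local left inverses, and these differ on overlaps by the derivations
$\eta v_{ij}:\cO_C\to\eta L$. A global left inverse would make $(v_{ij})$ a
coboundary.
\end{proof}

\begin{theorem}\label{thm:higher}
For every $g\geq3$ we have $\omega_2(\sM_g^+)\neq0$ and
$\omega_2(\sM_g^-)\neq0$.
\end{theorem}

\begin{proof}
The diagonal is a puncture of the family
$W\times_{\mathbf A^{0|1}}W\to W$. Glue to it a constant smooth one-punctured
spin curve of genus $g-2\geq1$. This tail can be given either parity, and by
(S3) the glued curve has the parity of the tail. For either sign we obtain a
family $f:W\to\sM_g^\pm$ whose node has parameter $f^*t=0$.

Suppose that $\sM_g^\pm$ has a retraction. By Lemma~\ref{lem:node}, the
smoothing ideal of $C_f$ is generated by $(f^*\delta t)^2=0$. So $C_f$ is
the union of two families of smooth curves over $W^\ev$, meeting along a
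section $\sigma$. Let $Z$ be the one whose restriction to $C$ is
$C\times C\to C$, with $\sigma$ restricting to the diagonal.

We claim that $Z$ is a constant family. Choose an affine \'etale chart
$U\to\mathcal M_2$ with a point $u$ over $[C]$. On $C\subset W^\ev$, the
classifying map of $Z$ lifts to the constant map with value $u$. By
\'etaleness this lift extends to a map $W^\ev\to U$, which is constant by
Lemma~\ref{lem:DW}. Hence $Z\simeq C\times W^\ev$, extending the given
trivialization over $C$.

The section $\sigma$ is now a morphism $W^\ev\to C$ that restricts to the
identity of $C$. This contradicts Lemma~\ref{lem:DW}. So there is no
retraction, and Lemma~\ref{lem:retraction} gives the result.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (1) is Theorem~\ref{thm:odd}. The classes in (2) and (3) are non-zero
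by Theorems~\ref{thm:even} and~\ref{thm:higher}. By
Lemma~\ref{lem:retraction}, these components have no retraction, and
therefore no projection.
\end{proof}

\end{document}
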